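\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ov}{\overline}
\newcommand{\SL}{SL(2,\C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On Compact Hermitian Manifolds with K\"ahler-like Chern Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hermitian metric is K\"ahler-like if its Chern curvature has all the K\"ahler symmetries. Yang and Zheng asked for a classification of the compact non-K\"ahler threefolds with such a metric. We give the classification for all threefolds that carry a non-constant meromorphic function. We also determine all K\"ahler-like metrics on compact complex parallelizable manifolds of any dimension. On $\Gamma\backslash\SL$ they are all flat if $b_1(\Gamma)=0$, and they form an infinite dimensional cone if $b_1(\Gamma)>0$. Finally, we show that the irreducible holonomy groups of compact non-K\"ahler K\"ahler-like manifolds are exactly the groups $U(n)$ with $n\geq 3$.
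\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to measure how far a Hermitian manifold $(M^n,g)$ is from being K\"ahler is to look at the symmetries of its curvature. Let $\nabla$ be the Chern connection, with torsion $T$ and curvature $R$, and let $\omega$ be the K\"ahler form. Following Yang and Zheng \cite{YZ}, we call $g$ \emph{K\"ahler-like} if
$$R_{X\ov YZ\ov W}=R_{Z\ov YX\ov W}$$
for all vectors $X,Y,Z,W$ of type $(1,0)$. They proved that such a metric on a compact manifold is balanced, hence K\"ahler if $n=2$. They then posed the problem of classifying the non-K\"ahler examples with $n=3$.

Other problems from \cite{YZ} have since been solved. Zhao and Zheng \cite{ZZ2} proved its conjecture on metrics that are K\"ahler-like for two connections, and Wang, Yau and Zheng \cite{WYZ} answered its question on Riemannian flat manifolds. For the Chern K\"ahler-like condition, the known results are mostly rigidity theorems. Invariant K\"ahler-like metrics on nilmanifolds are Chern flat (\cite{AOUV}, \cite{ZZ1}). A compact K\"ahler-like manifold is K\"ahler or flat if its holomorphic sectional curvature is constant \cite{Tang}, and is K\"ahler if that curvature is quasi-positive \cite{LR}. Metrics with $\nabla T=0$ are K\"ahler-like, and their structure is studied in \cite{NZ} and \cite{Ni}. All the compact non-K\"ahler examples we have found in the literature are assembled from K\"ahler manifolds and Boothby's Chern flat manifolds \cite{Boothby}, and have reducible holonomy.

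We will see that the class is considerably larger, and we will describe two substantial parts of it completely. All manifolds are assumed to be connected. We start with two kinds of metrics.

\begin{definition}[\textbf{Types I and II}]
A Hermitian manifold $(M^n,g)$ is of \emph{type I} if it has a holomorphic foliation by curves such that, in suitable foliation charts $(z,y)\in\C\times\C^{n-1}$,
$$\omega=\omega_S+\I\,\vartheta\wedge\ov\vartheta,\qquad \vartheta=dz+\beta ,$$
where $\omega_S$ is a K\"ahler form and $\beta$ is a holomorphic $1$-form, both in the transverse variables $y$.

It is of \emph{type II} if it is a holomorphic family of complex tori over a compact orbifold Riemann surface $B$ with the following property. Over each small orbifold chart $D$, with coordinate $x$, there is a smooth trivialization $D\times(\R/\Z)^{2n-2}$ in which the slices $D\times\{t\}$ are holomorphic, the complex structures of the fibers are translation invariant, and
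\begin{equation}\label{typeII}
\omega=\omega_B+\kappa(x),\qquad \frac{\partial\kappa}{\partial x}=\kappa_A .
\end{equation}
Here $\omega_B$ is any metric on $B$, $\kappa(x)$ is a translation invariant K\"ahler form on the fiber, $A$ is a holomorphic endomorphism of the vertical tangent bundle over $D$, and $\kappa_A$ is the $(1,1)$-form $\kappa_A(X,\ov Y)=\kappa(AX,\ov Y)$.
\end{definition}

Principal elliptic bundles with a holomorphic connection over a K\"ahler manifold are of type I (compare \cite{GP}, \cite{Ni}). The Iwasawa threefold is of both types. In type II, a cone point of $B$ corresponds to a multiple fiber with smooth support, and the only equation left is a first order system on a curve.

\begin{theorem}\label{threefolds}
Let $M^3$ be a compact complex threefold with a non-constant meromorphic function, and let $g$ be a non-K\"ahler Hermitian metric on $M$. Then $g$ is K\"ahler-like if and only if $(M,g)$ is of type I or of type II.
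\end{theorem}

Without meromorphic functions something different happens, already on the basic example $\Gamma\backslash\SL$. By Wang's theorem \cite{Wang}, a compact complex parallelizable manifold is a quotient $\Gamma\backslash G$ of a simply connected complex Lie group by a discrete subgroup. Each factor $\mathfrak{sl}(2,\C)$ in the semisimple quotient of the Lie algebra of $G$ gives a projection $G\to\SL$. Let $p_1,\dots,p_r$ be those projections for which $\Gamma_j=p_j(\Gamma)$ is discrete.

\begin{theorem}\label{parallelizable}
The K\"ahler-like metrics on a compact complex parallelizable manifold $M^n=\Gamma\backslash G$ are exactly the positive forms
$$\omega=\omega_0+\I\,\partial\ov\partial u+p_1^*\psi_1+\cdots+p_r^*\psi_r .$$
Here $\omega_0$ is a left invariant metric, $u$ is a smooth real function on $M$ invariant under $[G,G]$, and $\psi_j$ belongs to an explicit vector space $\mathcal W(\Gamma_j)$ of real $(1,1)$-forms on $\Gamma_j\backslash\SL$. This space is zero if $b_1(\Gamma_j)=0$ and is infinite dimensional if $b_1(\Gamma_j)>0$.

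In particular, $\Gamma\backslash\SL$ has a non-flat K\"ahler-like metric if and only if $b_1(\Gamma)>0$. Every such metric has holonomy group $U(3)$.
\end{theorem}

By Agol's theorem \cite{Agol}, every compact $\Gamma\backslash\SL$ has a finite cover carrying these non-flat metrics. The same Betti number controls the deformations of the complex structure in the work of Ghys \cite{Ghys}. Here the complex structure stays fixed.

Our last result says that irreducible examples exist in every dimension $n\ge3$, and that only one group can occur. Holonomy always refers to the Chern connection acting on $T^{1,0}M$.

\begin{theorem}\label{holonomy}
A connected subgroup of $U(n)$ acting irreducibly on $\C^n$ is the restricted holonomy group of a compact, non-K\"ahler, K\"ahler-like manifold if and only if it equals $U(n)$ and $n\geq3$.
\end{theorem}

The examples are families of abelian varieties with real multiplication, twisted by a unit of the number field. They are non-isotrivial analogues of Nakamura's solvmanifolds \cite{Nakamura}. The problem of Yang and Zheng remains open for threefolds of algebraic dimension zero that are not parallelizable.

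In Section 2 we set up the structure equations and show that metrics of types I and II are K\"ahler-like. Section 3 contains the proof of Theorem \ref{threefolds}. Section 4 treats parallelizable manifolds. In Section 5 we discuss holonomy and finish the proofs of Theorems \ref{parallelizable} and \ref{holonomy}.

\section{The structure equations of K\"ahler-like manifolds}

We write $\langle\,,\rangle$ for the complex bilinear extension of $g$, and use the conventions
$$T(X,Y)=\nabla_XY-\nabla_YX-[X,Y],\qquad R_{X\ov YZ\ov W}=\langle R(X,\ov Y)Z,\ov W\rangle .$$
If $e_1,\dots,e_n$ is a holomorphic frame and $h_{k\bar l}=\langle e_k,\ov e_l\rangle$, then $\langle\nabla_{e_i}e_k,\ov e_l\rangle=e_ih_{k\bar l}$. Therefore
\begin{equation}\label{structure}
e_ih_{k\bar l}-e_kh_{i\bar l}=\langle T(e_i,e_k)+[e_i,e_k],\ov e_l\rangle ,
\end{equation}
or equivalently
\begin{equation}\label{domega}
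\partial\omega(X,Y,\ov Z)=\I\,\langle T(X,Y),\ov Z\rangle .
\end{equation}
The next lemma collects what we need from \cite[Theorem 1.3 and \S3]{YZ}.

\begin{lemma}\label{known}
The metric $g$ is K\"ahler-like if and only if $T$ is a holomorphic tensor. In that case $\I\,\partial\ov\partial\omega$ is a nonnegative $(2,2)$-form, and it vanishes on the plane spanned by $X$ and $Y$ if and only if $T(X,Y)=0$. If moreover $M$ is compact, then $d\omega^{n-1}=0$, that is, $\tr T(X,\cdot)=0$ for all $X$.
\end{lemma}

So once $T$ is known, \eqref{structure} is a linear system for the metric with holomorphic coefficients. We will use it in this way throughout.

\begin{lemma}\label{converse}
Metrics of type I and of type II are K\"ahler-like.
\end{lemma}

\begin{proof}
In type I we have $\partial\omega=\I\,d\beta\wedge\ov\vartheta$ and $\ov\vartheta=\langle\partial_z,\cdot\rangle$. So $T=d\beta\otimes\partial_z$ by \eqref{domega}. In type II we have $\partial\omega=dx\wedge\kappa_A$, so $T(Y,X)=dx(Y)AX$ for every vertical $X$ and every $Y$. This determines $T$. In both cases $T$ is holomorphic.
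\end{proof}

\begin{lemma}\label{fibers}
Let $(M^3,g)$ be compact and K\"ahler-like, and let $f$ be a non-constant meromorphic function. At a general point, the plane $E=\ker df$ satisfies $T(E,E)=0$ and contains the image of $T$.
\end{lemma}

\begin{proof}
Resolve the indeterminacy of $f$ and integrate $\I\,\partial\ov\partial\omega$ over a smooth fiber. The integral is zero, so $T(E,E)=0$ by Lemma \ref{known}. Let $X\in E$ and $df(Y)=1$. Then $df(T(X,Y))=\tr T(X,\cdot)=0$.
\end{proof}

Suppose in this situation that $\pi:M\to B$ is a holomorphic map onto a curve, with connected fibers. Let $x$ be a local coordinate on $B$, let $F=F_x$ be a smooth fiber, and let $Y$ be a lift of $\partial_x$ of type $(1,0)$. By Lemma \ref{fibers} and \eqref{domega}, $\kappa=\omega|_F$ is K\"ahler. Moreover
$$A=T(Y,\cdot)|_{TF}$$
is a trace free holomorphic endomorphism of $TF$ which does not depend on the lift, and $\iota_Yd\omega|_F=\kappa_A$. By Cartan's formula for the Lie derivative, $\kappa_A$ is closed and
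\begin{equation}\label{GM}
\frac{\partial}{\partial x}[\kappa]=[\kappa_A]\quad\text{in } H^2(F,\C).
\end{equation}

\section{The proof of Theorem \ref{threefolds}}

In this section $(M^3,g)$ is compact, K\"ahler-like and non-K\"ahler, and has a non-constant meromorphic function. We resolve that function by blow-ups $\mu:\widetilde M\to M$ over its indeterminacy set and take the Stein factorization. This gives a map $\tilde\pi:\widetilde M\to B$ onto a curve, with connected fibers. Put $\pi=\tilde\pi\circ\mu^{-1}$.

By Lemma \ref{fibers}, the map $T:\Lambda^2TM\to TM$ has generic rank $1$ or $2$. We will show that, unless $g$ is of type I, the map $\pi$ is holomorphic and its smooth fibers are flat. We begin with rank one, where the argument is a form of the Mautner phenomenon for unipotent flows.

\begin{lemma}\label{rankone}
If $T$ has generic rank one, then either $g$ is of type I, or $\pi$ is holomorphic and its smooth fibers are flat tori.
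\end{lemma}

\begin{proof}
\emph{Step 1: the local equations.} On $M^\circ=\{T\ne0\}$ the image of $T$ is a holomorphic line field $L$. Since $\tr T(X,\cdot)=0$ for all $X$, we have $T(L,\cdot)=0$. In a foliation chart for $L$ we can therefore rescale the leaf coordinate so that $T=dy_1\wedge dy_2\otimes\partial_z$. For every index $l$, the system \eqref{structure} becomes
$$\partial_zh_{\alpha\bar l}=\partial_\alpha h_{z\bar l}\quad(\alpha=1,2),\qquad \partial_1h_{2\bar l}-\partial_2h_{1\bar l}=h_{z\bar l}.$$
Applying $\partial_z$ to the last equation gives $\partial_zh_{z\bar l}=0$, and then $\partial_z^2h_{\alpha\bar l}=0$. In particular $\nabla_{\partial_z}\partial_z=0$, the function $h_{z\bar z}$ depends only on $y$, and the leaves are flat with affine coordinate $z$. The metric on $N=TM/L$ has the matrix
$$H_{\alpha\bar\beta}=h_{\alpha\bar\beta}-h_{\alpha\bar z}h_{z\bar\beta}/h_{z\bar z}.$$
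Along each leaf, $H$ is a linear combination of $1,z,\bar z$ and $|z|^2$. Up to a constant factor, $|T|^{-2}=\det H/h_{z\bar z}$.

\smallskip
\emph{Step 2: recurrence.} Along a straight line in a leaf, $|T|^{-2}$ is a polynomial in arclength. So the line cannot leave $M^\circ$ in finite time, and the leafwise geodesic flow on the unit circle bundle of $L$ is complete. In a chart, $|T|^2dV$ is a constant multiple of $h_{z\bar z}^2$ times Lebesgue measure. Its product with the angle measure is thus a finite invariant measure of full support. By Poincar\'e recurrence almost every orbit is recurrent. A polynomial in $t$ that is bounded along a sequence $t\to\infty$ is constant. Hence:

\smallskip
$(*)$ \emph{A continuous function on an open union of leaves in $M^\circ$ which is polynomial along the leaves is constant along the leaves.}

\smallskip
It follows that $|T|$ and $\det H$ are constant along the leaves. On a given leaf, normalize so that $|\partial_z|=1$ and $H=I+zP+\bar zP^*+|z|^2Q$. The coefficients of $z$ and $z^2$ in $\det H=1$ show that $P$ is nilpotent. After a unitary change of basis, its only possibly non-zero entry is $P_{12}=p\geq0$. The remaining coefficients give
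$$Q_{11}+Q_{22}=p^2,\qquad p\,Q_{12}=0,\qquad Q_{11}Q_{22}=|Q_{12}|^2 .$$
So $Q$ is diagonal with entries $0$ and $p^2$. After reordering the basis if necessary, the normal vector with constant coordinates $(a,b)$ has squared norm
\begin{equation}\label{gram}
|a+p\,z^\sharp b|^2+|b|^2,\qquad\text{where } z^\sharp=z\ \text{ or }\ z^\sharp=\bar z .
\end{equation}
As $\nabla_{\partial_\alpha}\partial_z=\nabla_{\partial_z}\partial_\alpha$, the matrix $P$ represents the second fundamental form of the subbundle $L$. Thus $p^2$ is a smooth function on $M^\circ$, and by \eqref{gram} it is constant along the leaves. Where $p\neq0$, let $E\supset L$ be the plane defined by $b=0$.

Let $u$ be a smooth real function on an open union of leaves, constant along the leaves. By \eqref{gram},
$$|\partial u|^2=|u_1|^2+|u_2-p\,z^\sharp u_1|^2,$$
where $u_1$ and $u_2$ are constant on each leaf. Applying $(*)$ we get:

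\smallskip
$(**)$ \emph{$|du|$ is constant along the leaves, and $du|_E=0$ wherever $p\neq0$.}

\smallskip
\emph{Step 3: the case $p\equiv0$.} Here $L$ is parallel on $M^\circ$. It extends to a parallel line field on $M$. Indeed, in a coordinate ball centered in $M^\circ$ almost every ray misses the analytic set $\{T=0\}$, so radial parallel transport gives a smooth extension.

The bundle $L$ is flat. To see this, let $\xi\in L$ and write $R_{X\ov Y\xi\ov\xi}=R_{\xi\ov YX\ov\xi}$. This vanishes for $X\perp L$ because $L$ is parallel, and for $X=\xi$ because $\nabla_{\partial_z}\partial_z=0$.

Take a local parallel unit section $\xi$ of $L$ and put $\vartheta=\langle\cdot,\ov\xi\rangle$. Both are holomorphic, $T=d\vartheta\otimes\xi$, and $\iota_\xi d\vartheta=0$. By \eqref{domega}, the form $\omega_S=\omega-\I\,\vartheta\wedge\ov\vartheta$ is closed, and $\iota_\xi\omega_S=0$. In coordinates with $\xi=\partial_z$, we see that $g$ is of type I.

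\smallskip
\emph{Step 4: if $p\not\equiv0$, then $\pi$ is holomorphic.} Let $U\subset M^\circ$ be the set where $\pi$ is a holomorphic submersion. Since $\pi$ is locally independent of $z$, this is an open union of leaves. Fix a metric on $B$. Applying $(**)$ to functions pulled back from $B$, we find that $|d\pi|$ is constant along the leaves and that $E=\ker d\pi$ where $p\ne0$. Applying $(**)$ again, we find that $p^2$, $|T|^2$ and $|d\pi|^2$ are locally constant along the fibers of $\pi$ in $U\cap\{p\neq0\}$.

Over a regular value of $\tilde\pi$, a non-empty fiber of $\pi|_U$ is connected and dense in the fiber of $\tilde\pi$. So there is a disc $D\subset B$ such that, on each fiber over $D$, these three functions are non-zero constants. After shrinking $D$, the norm $|d\pi|$ is bounded over $D$. The fiber over the center of $D$ therefore has positive distance from the fibers over $B\setminus D$. A point of indeterminacy would lie in the closure of every general fiber, so there is no such point.

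\smallskip
\emph{Step 5: the fibers are flat.} Let $F$ be a smooth fiber meeting $M^\circ$. By \eqref{gram}, the sections of $TF/L$ with constant coordinates have constant norm along the leaves. So the second fundamental form of $L$ in $TF$ vanishes. The K\"ahler surface $F\cap M^\circ$ is then locally the product of a flat curve, tangent to $L$, and a curve $\Sigma$. Now $A$ is a holomorphic isomorphism $T\Sigma\to L$, and on $F$ its norm is a constant multiple of $|T|/|d\pi|$. Hence $|A|$ is constant along the leaves of $L$, and $F$ is flat whenever $|A|$ is constant on $F$.

In particular the fibers over $D$ are flat. Their holonomy commutes with the parallel nilpotent endomorphism $A\neq0$ and with $A^*$, so it consists of scalars. An isometry of $\C^2$ without fixed points has the eigenvalue $1$, so these fibers are tori. Then all smooth fibers are tori, being K\"ahler deformations of a torus.

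Let $B^\circ\subset B$ be the cofinite set of $x$ for which $F_x$ is smooth and $A\ne0$. For $x\in B^\circ$ the foliation $L$ is linear on $F_x$. Its leaves are dense unless some non-zero $\nu\in H^1(F_x,\Z)$, viewed as a constant $1$-form, vanishes on $L$. For each $\nu$ this is a real analytic condition on the universal cover of $B^\circ$. If it held identically, then $\exp(2\pi\I\int\nu)$ would define a smooth function over $D$ that is constant along $L$ but not along the fibers. This contradicts $(**)$. By Baire's theorem the leaves are dense in $F_x$ for a dense set of $x$. These fibers are flat, and by continuity so are all the smooth fibers.
\end{proof}

\begin{lemma}\label{ranktwo}
If $T$ has generic rank two, then $\pi$ is holomorphic and its smooth fibers are flat tori.
\end{lemma}

\begin{proof}
\emph{Step 1: the eigenvalues of $A$.} Consider the holomorphic quadratic form $K(X)=\frac12\tr\big(T(X,\cdot)^2\big)$. By Lemma \ref{fibers} and the assumption on the rank, it equals $\phi\,df^2$ for a non-zero meromorphic function $\phi$. At a general point the image of $T$ is $\ker d\pi$. So Lemma \ref{fibers} shows that $\phi$ is constant on the fibers. Thus $\mu^*K=\tilde\pi^*q$ for a meromorphic quadratic differential $q\ne0$ on $B$. Since $\mu^*K$ vanishes on the curves contracted by $\mu$, none of them maps onto $B$. Hence $\pi$ is holomorphic.

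At a general point of any fiber, $\pi$ has the form $x=y^m$. As $K$ is holomorphic, $q$ has at most simple poles. So $\lambda=\sqrt q$ is a non-zero holomorphic $1$-form on a connected compact curve $\hat B$ of degree at most two over $B$. Let $\hat B^\circ$ be the cofinite set over which $F$ is smooth and $q\neq0,\infty$. There $TF=L_+\oplus L_-$, with $A=\pm\lambda(\partial_x)$ on $L_\pm$.

Let $c$ be a locally constant family of classes in $H^2(F,\R)$, each represented by a closed $(1,1)$-form with $L_-$ in its kernel. In a wedge product with such a form, only the restrictions of $\kappa$ and $\kappa_A$ to $L_-$ matter. So \eqref{GM} gives $\partial(c\cdot[\kappa])=-(c\cdot[\kappa])\lambda$, that is,
\begin{equation}\label{growth}
c\cdot[\kappa]=C\exp\Big(-2\re\int\lambda\Big)
\end{equation}
for a constant $C$. The form $\re\lambda$ has a non-zero period. Hence $c\cdot[\kappa]=0$ if $c$ is single valued on $\hat B^\circ$ up to sign.

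\smallskip
\emph{Step 2: the Chern classes of $F$.} Choose local coordinates $y_\pm$ on $F$ with $\partial_\pm\in L_\pm$. Since $\kappa$ and $\kappa_A$ are both closed,
\begin{equation}\label{codazzi}
\partial_-h_{+\bar+}=\partial_-h_{+\bar-}=0,\qquad\partial_+h_{-\bar-}=0 .
\end{equation}
So the curvature form of $L_+$ is a multiple of $dy_+\wedge d\bar y_+$. This gives $c_1(L_+)^2=0$, and by Step 1 also $c_1(L_+)\cdot[\kappa]=0$. The Hodge index theorem yields $c_1(L_+)=0$ in real cohomology. The same holds for $L_-$. Thus $c_1(F)=c_2(F)=0$, and $F$ is a torus or a bielliptic surface \cite{BHPV}.

\smallskip
\emph{Step 3: irrationality.} Represent each class in $H^1(F,\R)$ by the real part of a holomorphic $1$-form. Let $W\subset H^1(F,\Z)$ consist of the classes that vanish on $L_-$ at all points of the universal cover of $\hat B^\circ$. This lattice is invariant under the monodromy. We claim that $W=0$.

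Suppose that $0\ne\nu\in W$. The holomorphic $1$-forms vanishing on $L_-$ form a line, as $c_1(L_+)=0$. This line is spanned by a class $\alpha$ depending holomorphically on $x$. Write $\nu=b\alpha+\bar b\bar\alpha$, with $b\neq0$, and apply $\partial/\partial x$. We find that $\partial\alpha/\partial x$ lies in the span of $\alpha$ and $\bar\alpha$. Hence the real plane spanned by $\re\alpha$ and $\im\alpha$ is constant. It contains $W$. Complete $\nu$ to a basis $\nu,\nu'$ of this plane. The class $c=\nu\wedge\nu'$ is a non-zero multiple of $\I\,\alpha\wedge\bar\alpha$, so it satisfies \eqref{growth} with $C\ne0$.

If $W$ has rank two, then $c$ is single valued up to sign, which contradicts Step 1. If $W$ has rank one, then $\nu$ is single valued up to sign. Changing the sign of $\nu'$ if necessary, we may take $\alpha=\nu'-\tau\nu$, with $\tau$ holomorphic and $\im\tau>0$. The holomorphic form with real part $\nu$ is $\alpha_0=\I\,\alpha/\im\tau$. So
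$$\Phi=\int_F\I\,\alpha_0\wedge\bar\alpha_0\wedge\kappa=\frac{2C}{\im\tau}\exp\Big(-2\re\int\lambda\Big)$$
is a single valued positive function on $\hat B^\circ$, and $\log\Phi$ is subharmonic. Near a puncture, $\int\lambda$ is single valued and bounded. So $\im\tau$ is a positive harmonic function on a punctured disc, and it is bounded away from zero near the puncture. Thus $\log\Phi$ is bounded above, hence constant. Then $\log\im\tau$ is harmonic, so $\tau$ is constant, and so $\lambda=0$. This contradiction proves the claim. The same argument applies to $L_+$.

By real analyticity and Baire's theorem, for a dense set of $x$ no non-zero integral class vanishes on $L_+$ or on $L_-$. For such $x$ the fiber is not bielliptic, since its only holomorphic $1$-form, up to scale, would be an eigenvector for the transpose of $A$. So it is a torus on which both linear foliations have dense leaves. In linear coordinates, \eqref{codazzi} and Liouville's theorem show that each coefficient of $\kappa$ is constant along one of the two foliations, hence constant. By continuity, all smooth fibers are flat tori.
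\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{threefolds}}]
By Lemmas \ref{converse}, \ref{rankone} and \ref{ranktwo}, it remains to show that $g$ is of type II when $\pi$ is holomorphic and its smooth fibers are flat tori.

We first look at the singular fibers. The second fundamental form $I\!I$ of a smooth fiber is symmetric, by Lemma \ref{fibers}. The Gauss equation gives $|I\!I(X,X)|^2=R_{X\ov XX\ov X}$, so $I\!I$ is uniformly bounded. Therefore, in a coordinate chart, a smooth fiber contains through each of its points a holomorphic graph of uniform size with uniform bounds.

Let $o$ be a point on a singular fiber $x=0$, and approach it by points on smooth fibers. A subsequence of the graphs $S_k$ through these points converges to a smooth hypersurface $S=\{y=0\}$ through $o$. Write $x=y^m\phi$, with $\phi|_S\not\equiv0$. The function $\phi$ has no zeros on $S_k$, so by Hurwitz's theorem it has none on $S$. Hence the fiber is $m$ times a smooth surface. Give $B$ a cone point of order $m$ there. Over the orbifold chart, the normalized pullback is unramified over $M$ and is a submersion whose fibers are flat tori.

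Over a small chart $D$ the family is the quotient of $D\times\C^2$, with coordinates $(x,z_1,z_2)$, by a lattice with a holomorphic basis $\Lambda_1(x),\dots,\Lambda_4(x)$. The matrices $A$ and $(h_{a\bar b})$, $1\le a,b\le2$, depend only on $x$. Equation \eqref{structure} reads
\begin{equation}\label{normal}
\partial_ah_{x\bar l}=\partial_xh_{a\bar l}-\sum_bA^b_ah_{b\bar l}.
\end{equation}
Let $Y=\partial_x+\sum Y^a\partial_a$ be the lift of $\partial_x$ orthogonal to the fibers. Taking $l=1,2$ in \eqref{normal}, we see that $\partial_bY^a$ depends only on $x$.

Write $z=\sum t_j\Lambda_j(x)$ with $t_j$ real, and let $Y_0$ be the lift of $\partial_x$ tangent to the curves $t=\mathrm{const}$. Its coefficients are real linear in $z$. The vertical field $Y-Y_0$ is periodic, and its derivatives $\partial_b(Y-Y_0)$ are constant on each fiber. So $Y-Y_0$ is constant on each fiber. In particular $Y^a$ and $h_{a\bar x}$ are affine functions of $z$ and $\bar z$.

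Taking $l=x$ in \eqref{normal}, we now find that the real function $h_{x\bar x}$ is a polynomial in $z$ and $\bar z$. So $|Y|^2$ is a periodic polynomial, and it depends only on $x$. It defines $\omega_B$. For vertical $X$ we then have
$$\omega([Y,\ov Y],X)=-d\omega(Y,\ov Y,X)=0,$$
by \eqref{domega} and Lemma \ref{fibers}. Hence $[Y,\ov Y]=0$. The horizontal distribution is therefore integrable, its leaves are holomorphic, and its parallel transport is by translations in $t$. In the resulting trivialization $\omega=\omega_B+\kappa(x)$, and \eqref{GM} is the equation in \eqref{typeII}.
\end{proof}

\noindent\textbf{Remark.} Consider a smooth family of tori whose complex structure is constant in the flat trivializations. Then \eqref{typeII} says that $\kappa$ is a flat Hermitian metric on the holomorphic bundle over $B$ formed by the tangent spaces of the fibers. By the Narasimhan--Seshadri theorem, a solution exists exactly when this bundle is polystable. Solutions with varying complex structure are given in \S5.

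\section{K\"ahler-like metrics on parallelizable manifolds}

Let $M=\Gamma\backslash G$ be compact, and let $\g$ be the Lie algebra of $G$. For $x\in\g$, denote by $e_x$ the corresponding left invariant holomorphic vector field. The group $G$ acts unitarily on $L^2(M)$ by right translations, and $L^2(M)$ is a Hilbert sum of irreducible subspaces. The operator $e_x$ commutes with its adjoint $-\ov e_x$. So $\|e_xu\|=\|\ov e_xu\|$, and $e_xu=0$ if and only if $u$ is invariant under $\exp(\C x)$.

Let $e_1,\dots,e_n$ be a left invariant frame. A holomorphic tensor has constant coefficients in this frame. If $g$ is K\"ahler-like, we integrate \eqref{structure} against the invariant measure. The left side integrates to zero and the mean of $h$ is positive definite, so $T(e_i,e_k)=-[e_i,e_k]$. Hence $g$ is K\"ahler-like if and only if
\begin{equation}\label{linear}
e_ih_{k\bar l}=e_kh_{i\bar l}\qquad\text{for all } i,k,l .
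\end{equation}
For fixed $l$, this is an equation for a linear map $f:\g\to C^\infty(M)$, namely
\begin{equation}\label{sym}
e_xf(y)=e_yf(x).
\end{equation}
Put $Q(x,y)=e_xf(y)$. Since $Q([x,y],z)=e_xQ(y,z)-e_yQ(x,z)$, we have
\begin{equation}\label{cyclic}
Q([x,y],z)+Q([y,z],x)+Q([z,x],y)=0 .
\end{equation}
The corresponding identity for the curvature appears in \cite{LR}, and real inner products satisfying \eqref{cyclic} are studied in \cite{GGO}.

\begin{lemma}\label{simple}
On a complex simple Lie algebra of rank at least two, a symmetric bilinear form satisfying \eqref{cyclic} is zero.
\end{lemma}

\begin{proof}
These forms make up a module for the adjoint group, and a non-zero such module has a zero weight. So it suffices to treat a form $Q$ of weight zero. Take root vectors $E_\alpha$ such that $E_\alpha$ and $E_{-\alpha}$ pair to $1$ under the Killing form. Put $H_\alpha=[E_\alpha,E_{-\alpha}]$ and $a_\alpha=Q(E_\alpha,E_{-\alpha})$.

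The triple $(H_\beta,E_\alpha,E_{-\alpha})$ in \eqref{cyclic} gives $Q(H_\alpha,H_\beta)=-2a_\alpha(\alpha,\beta)$. So $a_\alpha=a_\beta$ whenever $(\alpha,\beta)\ne0$, and hence all the $a_\alpha$ are equal. There are roots with $\alpha+\beta+\gamma=0$, and the triple $(E_\alpha,E_\beta,E_\gamma)$ gives $a_\alpha+a_\beta+a_\gamma=0$. Thus $Q=0$.
\end{proof}

\begin{lemma}\label{reps}
Let $\mathcal V\subset L^2(M)$ be a non-trivial irreducible subspace, and let $\mathfrak k$ be the ideal of all $x$ such that $e_x$ vanishes on $\mathcal V$. Suppose that \eqref{sym} has a solution $f\ne0$ with values in $\mathcal V$. Then $f(\mathfrak k)=0$, and $\g/\mathfrak k$ is abelian or isomorphic to $\mathfrak{sl}(2,\C)$.
\end{lemma}

\begin{proof}
For $y\in\mathfrak k$ we have $e_xf(y)=0$ for all $x$, so $f(y)=0$. From now on we write $\g$ for $\g/\mathfrak k$. The vectors fixed by a normal subgroup form an invariant subspace. So no non-zero ideal of $\g$ annihilates a non-zero vector of $\mathcal V$. By \eqref{sym}, it follows that $f$ does not vanish on any non-zero ideal.

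Suppose first that $\g$ is semisimple. If $\g=\g_1\oplus\g_2$ with both ideals non-zero, then \eqref{cyclic} gives $Q(\g_1,\g_2)=0$. Then $\g_2$ annihilates $f(\g_1)\neq0$, which is impossible. So $\g$ is simple, and it has rank one by Lemma \ref{simple}.

Otherwise, let $\mathfrak a$ be a minimal non-zero abelian ideal. For $a,b\in\mathfrak a$, equation \eqref{cyclic} gives $e_{[x,a]}f(b)=e_{[x,b]}f(a)$. Choose $c\in\mathfrak a$ with $f(c)\ne0$. Applying $e_c$ and using \eqref{sym}, we get
$$\big(e_{[x,a]}e_b-e_{[x,b]}e_a\big)f(c)=0 .$$
In the spectral decomposition of $\mathcal V$ under $\exp\mathfrak a$, the operator $e_a$ is multiplication by $\xi(a)$, where $\xi$ runs over the complex dual of $\mathfrak a$. There is no mass at $\xi=0$. So some $\xi\ne0$ satisfies $\xi([x,a])\xi(b)=\xi([x,b])\xi(a)$ for all $x,a,b$. Its kernel is an ideal. Hence $\mathfrak a=\C a$ is a line, and $[x,a]=\lambda(x)a$ for a character $\lambda$ of $\g$.

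The triple $(x,y,a)$ in \eqref{cyclic} now gives
$$e_af\big([x,y]+\lambda(y)x-\lambda(x)y\big)=0 .$$
The elements in parentheses span a subspace $\mathfrak b\subset\ker\lambda$. It is an ideal, because $[x,b]-\lambda(x)b\in\mathfrak b$ for $b\in\mathfrak b$. Since $e_a$ is injective, $f(\mathfrak b)=0$, and so $\mathfrak b=0$. That is, $[x,y]=\lambda(x)y-\lambda(y)x$.

It remains to show that $\lambda=0$. Suppose that $\lambda(x_0)=1$. Let $v\in\mathcal V$ be a smooth unit vector, and put $v_t=\exp(tx_0)\cdot v$. Then $\|e_{x_0}v_t\|$ is constant, and $\|e_yv_t\|=e^{-t}\|e_yv\|$ for $y\in\ker\lambda$. So $v_t$ is bounded in $W^{1,2}(M)$ for $t\ge0$. By Rellich's theorem, along a sequence $t\to\infty$ it converges to a unit vector of $\mathcal V$. This vector is annihilated by $\mathfrak a$, a contradiction.
\end{proof}

Next let $G=\SL$. Choose a basis $X_1,X_2,X_3$ of $\mathfrak{su}(2)$ with $[X_1,X_2]=X_3$ and its cyclic permutations, and put $e_i=\frac12(X_i-\I JX_i)$. We define $\mathcal W(\Gamma)$ to be the space of real $(1,1)$-forms on $\Gamma\backslash\SL$ whose coefficients $h_{k\bar l}$ have mean zero and satisfy \eqref{linear}.

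For a function $u$ and a triple of functions $f$, put
$$\grad u=(e_iu),\qquad\dv f=\sum e_if_i,\qquad (Cf)_m=\sum\varepsilon_{mik}e_if_k,\qquad\Box=\sum e_i^2 .$$
Let $\mathcal H$ be the space of smooth functions of mean zero annihilated by $\Box$. The Casimir operator $\Box$ commutes with $G$ and with its adjoint $\ov\Box$. So $\mathcal H$ is invariant under $G$ and under complex conjugation. On $3\times3$ matrices of functions, let $\mathcal P=1-C+\grad\dv$ act on the first index, and let its conjugate $\ov{\mathcal P}$ act on the second.

\begin{lemma}\label{W}
The coefficient matrices of the forms in $\mathcal W(\Gamma)$ are the Hermitian matrices in $\mathcal P\ov{\mathcal P}(\mathcal H^{3\times3})$. This space is zero if $b_1(\Gamma)=0$, and infinite dimensional otherwise.
\end{lemma}

\begin{proof}
The commutation relations give
$$C\grad=\grad,\qquad\dv C=\dv,\qquad C^2=C+\grad\dv-\Box .$$
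Equation \eqref{sym} says that $Cf=0$. It implies $\dv f=0$, $\Box f=0$ and $\mathcal Pf=f$. Conversely $C\mathcal P=\Box$, which vanishes on $\mathcal H^3$. As $\mathcal P$ and $\ov{\mathcal P}$ commute, the first assertion follows. The space $\mathcal P\ov{\mathcal P}(\mathcal H^{3\times3})$ is stable under conjugate transposition, so it is the complexification of $\mathcal W(\Gamma)$.

The diagonal entries of the operator matrix $\mathcal P$ add up to $3+\Box$. If $u\in\mathcal H$ and $E_{kl}$ are the matrix units, this gives
$$9u=\sum_{k,l}\big(\mathcal P\ov{\mathcal P}(uE_{kl})\big)_{kl}.$$
The group $\SL$ has no non-trivial finite dimensional unitary representation, so $\mathcal H$ is zero or infinite dimensional. It therefore suffices to show that $\mathcal H\neq0$ if and only if $b_1(\Gamma)>0$.

Let $\nu:\Gamma\to\R$ be a non-zero homomorphism. By Hodge theory there is a harmonic function $\phi$ on the hyperbolic space $G/SU(2)$ with $\phi\circ\gamma=\phi+\nu(\gamma)$. Lift it to $G$. Then $X_i\phi=0$, and $\Box\phi=-\frac14\sum(JX_i)^2\phi=0$. The functions $(JX_i)\phi$ descend to $\Gamma\backslash G$ and are annihilated by $\Box$. They are not all constant, since a closed left invariant $1$-form on $G$ is zero. So $\mathcal H\ne0$.

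Conversely, if $\mathcal H\neq0$, then $L^2(M)$ contains a non-trivial irreducible representation with trivial infinitesimal character. By the classification of the unitary dual of $\SL$ (see \cite[Ch.~XVI]{Knapp}), there is exactly one such representation. It is the one with non-zero first relative Lie algebra cohomology, and by Matsushima's formula its multiplicity is $b_1(\Gamma)$ \cite[Ch.~VI, VII]{BW}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{parallelizable}}]
The statement on holonomy is proved in \S5. Every form in the theorem satisfies \eqref{linear}, so it is K\"ahler-like when it is positive.

Conversely, let $h$ be a positive solution of \eqref{linear}. Its mean gives $\omega_0$. Among the functions of mean zero, consider those invariant under $[G,G]$ and, for each projection $p:G\to\SL$, those invariant under $\ker p$. These subspaces of $L^2(M)$ are invariant under $G$ and under conjugation. They are mutually orthogonal, since any two of these normal subgroups generate $G$. The components of $h$ in them are smooth Hermitian solutions of \eqref{linear}. By Lemma \ref{reps}, $h$ is the sum of its mean and these components. Moreover, each component vanishes when an argument is tangent to the corresponding normal subgroup.

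Let $h'$ be the component belonging to $[G,G]$. Solve the elliptic equation $\sum e_i\ov e_iu=\tr h'$ with $u$ of mean zero. Then $u$ is real and invariant under $[G,G]$, and $h''_{k\bar l}=h'_{k\bar l}-e_k\ov e_lu$ is a trace free solution of \eqref{linear}. By \eqref{linear} and its conjugate,
$$\sum_ie_i\ov e_ih''_{k\bar l}=e_k\ov e_l\tr h''=0 .$$
Hence $h''=0$.

For a projection $p$, the closure of $p(\Gamma)$ has finite invariant covolume. By the Borel density theorem \cite{Borel} its Lie algebra is an ideal, so $p(\Gamma)$ is discrete or dense. In the dense case the component belonging to $p$ is zero. In the discrete case it is the pullback of an element of $\mathcal W(p(\Gamma))$.

Finally, holomorphic vector fields are parallel for a flat metric, by Bochner's formula. So the flat metrics are the left invariant ones. The remaining assertions follow from Lemma \ref{W}.
\end{proof}

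\section{The holonomy groups of K\"ahler-like metrics}

We begin with the examples needed for Theorem \ref{holonomy}.

\medskip
\noindent\textbf{Example (twisted Hilbert modular families).} Let $d=n-1\geq2$, and let $\mathcal O$ be the ring of integers of a totally real field of degree $d$. Take a unit $\epsilon\neq\pm1$, with real conjugates $\epsilon_1,\dots,\epsilon_d$. Let $\Gamma\subset SL(2,\mathcal O)$ be a torsion free subgroup of finite index, and let $\mathbb H$ be the upper half plane.

The manifold $\Gamma\backslash\mathbb H^d$ is a projective variety with finitely many points removed \cite{BB}. By Bertini's theorem it contains a smooth compact curve $B$ with a prescribed tangent line at one point. Let $\Delta$ be the universal cover of $B$. We obtain a homomorphism $\rho:\pi_1(B)\to\Gamma$ and an equivariant holomorphic map $(\tau_1,\dots,\tau_d):\Delta\to\mathbb H^d$. We choose the tangent line so that all the derivatives $\tau_a'$ are non-zero at some point $x_0$. The genus of $B$ is at least two. Fix a non-zero homomorphism $\nu:\pi_1(B)\to\Z$, and a harmonic function $u$ on $\Delta$ with $u\circ\gamma=u+\nu(\gamma)$.

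Write $(\mathcal O\otimes\R)^2=\bigoplus_a\R^2$, with coordinates $(s_a,t_a)$. The functions $x$ and $z_a=s_a+\tau_a(x)t_a$ are holomorphic coordinates for the usual family of abelian varieties $\Delta\times(\mathcal O\otimes\R)^2/\mathcal O^2$. The group $\pi_1(B)$ acts holomorphically on this family through $\rho$. Multiplication by $\epsilon$ is holomorphic and commutes with this action. Let $M^n$ be the quotient by the twisted action, in which $\gamma$ acts on the fibers by $\epsilon^{\nu(\gamma)}\rho(\gamma)$. It is a compact complex manifold. For any metric $\omega_B$ on $B$, the form
$$\omega=\omega_B+\sum_{a=1}^d|\epsilon_a|^{-2u}\,ds_a\wedge dt_a$$
descends to $M$. It satisfies \eqref{typeII} with
$$A\,\partial_{z_a}=-2\log|\epsilon_a|\,\frac{\partial u}{\partial x}\,\partial_{z_a}.$$
This endomorphism is holomorphic and not identically zero. So the metric is K\"ahler-like and non-K\"ahler.

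\begin{lemma}\label{irreducible}
If $\omega_B$ has positive curvature at $x_0$, then the restricted holonomy group of this metric is irreducible.
\end{lemma}

\begin{proof}
Along the zero section, the holomorphic fields $e_0=\partial_x$ and $e_a=\partial_{z_a}$ are mutually orthogonal, and $|e_a|^2$ is a constant multiple of $|\epsilon_a|^{-2u}/\im\tau_a$. So $R(e_0,\ov e_0)$ is diagonal. At $x_0$ its eigenvalue on $e_0$ is positive, and its eigenvalue on $e_a$ is
$$\mu_a=\partial_x\partial_{\bar x}\log\im\tau_a=-\frac{|\tau_a'|^2}{4(\im\tau_a)^2}<0 .$$
Let $V$ be an invariant subspace. Then $V$ and $V^\perp$ are preserved by all the operators $R(X,\ov Y)$. So one of them, say $V$, contains $e_0$. It then contains $R(e_a,\ov e_0)e_0=R(e_0,\ov e_0)e_a=\mu_ae_a$ for every $a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{holonomy}}]
Let $(M^n,g)$ be compact, K\"ahler-like and non-K\"ahler, with irreducible restricted holonomy group $H$. Then $n\geq3$ by Lemma \ref{known}. In view of Lemma \ref{irreducible}, it suffices to prove that $H=U(n)$.

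At each point, $R$ is a real algebraic curvature tensor with values in the Lie algebra of $H$, and $R\not\equiv0$. The group $H$ is also irreducible on $\R^{2n}$. Otherwise it would preserve an orthogonal splitting $W\oplus JW$, acting in the same way on both summands, and the first Bianchi identity would force $R\equiv0$.

Suppose that $H\neq U(n)$. If $H$ is not transitive on the unit sphere, then by Simons' theorem (\cite{Simons}, \cite{Olmos}) the tensor $R$ is invariant under $H$ at each point, and has non-zero scalar curvature wherever $R\ne0$. If $H$ is transitive, it is $SU(n)$, $Sp(n/2)$ or $Sp(n/2)\cdot U(1)$, and every curvature tensor with values in its Lie algebra is Einstein \cite[Ch.~10 and 14]{Besse}. In all cases the Chern--Ricci form equals $\phi\,\omega$ for a function $\phi$.

This form is closed, so $d\phi\wedge\omega+\phi\,d\omega=0$. We multiply by $\omega^{n-2}$ and use $d\omega^{n-1}=0$ to get $d\phi=0$. As $d\omega\not\equiv0$, we conclude that $\phi=0$. This rules out the non-transitive case. In the transitive case, the vanishing of the Ricci curvature makes the holomorphic tensor $T$ parallel, by Bochner's formula \cite{KW}. But $H$ contains a scalar other than $1$, so it fixes no non-zero tensor of this type. Hence $T=0$, a contradiction.
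\end{proof}

\begin{proof}[\textbf{End of the proof of Theorem \ref{parallelizable}}]
Let $g$ be a non-flat K\"ahler-like metric on $M=\Gamma\backslash\SL$. It is non-K\"ahler, since $T(e_i,e_k)=-[e_i,e_k]$. By Theorem \ref{holonomy}, we only have to show that its restricted holonomy group is irreducible.

Suppose it is reducible. It does not consist of scalars, since $R(X,\ov Y)Z=R(Z,\ov Y)X$ would then give $R=0$. So $\C^3$ has at least two isotypic components. After passing to a finite cover, we get a non-trivial parallel orthogonal splitting $TM=V_1\oplus V_2$. The two projections are holomorphic, so $V_1$ and $V_2$ are spanned by left invariant fields.

For such fields $X\in V_1$ and $Z\in V_2$, we have $R_{X\ov XZ\ov Z}=R_{Z\ov XX\ov Z}=0$. Hence $X\ov X|Z|^2=|\nabla_XZ|^2$. Integration against the invariant measure gives $\nabla_XZ=0$, so $X|Z|^2=0$. For $X\ne0$ the group $\exp(\C X)$ is unbounded, so it acts ergodically on $M$ by Moore's theorem \cite{Moore}. Thus $|Z|^2$ is constant. The same holds with $V_1$ and $V_2$ interchanged. So $g$ is left invariant and flat, a contradiction.
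\end{proof}

We end with the part of the problem of Yang and Zheng that is not settled here. The meromorphic function in Theorem \ref{threefolds} served to exclude torsion of rank three and to provide compact fibers.

\begin{question}
Let $(M^3,g)$ be compact, K\"ahler-like and non-K\"ahler, with no non-constant meromorphic function. If $g$ is not of type I, must $M$ be covered by $\SL$?
\end{question}

\end{document}
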